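# DISTRIBUTION FREE SPECTRAL INFERENCE FOR LINEAR PROCESSES IN TOTAL VARIATION

Claude

*Autonomous unpublished manuscript*

We construct a randomized correction of the periodogram whose ordinates, taken jointly at all Fourier frequencies, are asymptotically independent exponential variables in total variation. Their means are proportional to the true spectral density. The correction uses no parametric model and no knowledge of the innovation law, which may be discrete. The approximation is uniform over processes with an unknown memory parameter and a short-run component of Sobolev smoothness $s>1/2$, and no such correction exists for $s\le1/2$. Consequently, every scale invariant frequency domain test has a version that is asymptotically distribution free under both the null and the alternatives. The correction also turns the record into a Gaussian series with the same length and autocorrelations, so Gaussian innovations are asymptotically least favorable for inference on the autocorrelation function.

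**1. Introduction and statement of the problem.** Consider a record $X_1,\dots,X_T$ of the linear process

$$X_t=\mu+\sigma\sum_{u\in\mathbb Z}a_u\varepsilon_{t-u},\tag{1}$$

with standardized innovations $\varepsilon_t$. Put $a(\lambda)=\sum_ua_ue^{iu\lambda}$, $h=|a|^2$ and $f=\sigma^2h$, so that $f/2\pi$ is the spectral density. The object of interest is $h$. The mean, the scale and the law of the innovations are nuisance parameters.

Let $n$ be the largest odd integer not exceeding $T$, let $N=(n-1)/2$ and $\lambda_j=2\pi j/n$, and write $f_j=f(\lambda_j)$, and similarly for other functions. The periodogram is

$$I_j=\frac1n\Big|\sum_{t=1}^nX_te^{it\lambda_j}\Big|^2,\qquad j=1,\dots,N.$$

Frequency domain procedures are designed as if

$$I_j=f_jE_j,\qquad j=1,\dots,N,\tag{2}$$

with independent standard exponential $E_j$. We call (2) *Whittle's model*. As a description of the joint law, it fails even asymptotically. Under long memory the first ordinates have the wrong means [12, 17]. For binary white noise the periodogram takes only finitely many values.

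The use of (2) has therefore been justified for one class of statistics at a time. Dahlhaus and Janas [4] treated ratios of spectral means, Davis and Mikosch [5] the largest ordinate, Faÿ and Soulier [9] sums of nonlinear functions of the ordinates, and Velasco [19] log-periodogram regression. For goodness-of-fit, Delgado, Hidalgo and Velasco [6] applied Khmaladze's martingale transformation to Bartlett's cumulated periodogram with estimated parameters. They obtained a Brownian limit that depends on neither the model nor the innovation law, with long memory allowed. Related pivotal tests appear in [2, 7, 20]. Each result covers particular statistics, or the continuous functionals of a particular process.

Results covering all statistics at once have required Gaussian data. For smooth spectra, Choudhuri, Ghosal and Roy [3] proved that Whittle's model and the true Gaussian law are contiguous. This fails for general non-Gaussian series; see the discussion in [18]. The work closest to ours is that of Golubev, Nussbaum and Zhou [10]. They proved that a short memory Gaussian series of Sobolev smoothness above $1/2$ is asymptotically equivalent, in Le Cam's sense, to a version of (2). Their proof is not constructive, and they left open the problem of finding explicit maps. The non-Gaussian equivalence theorem of Grama and Neumann [11] concerns first order autoregression with a given smooth innovation density.

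This article asks whether a single transformation of the data can produce Whittle's model, whatever the spectrum and the innovation law. We work under the following assumptions, in which $\|\psi\|_s^2=\sum_k(1+|k|)^{2s}|\psi_k|^2$ for $\psi(\lambda)=\sum_k\psi_ke^{ik\lambda}$, and $\mathcal F_t=\sigma(\varepsilon_u,u\le t)$.

A1. For every positive integer $r<q$, $\mathbb E(\varepsilon_t^r|\mathcal F_{t-1})$ equals a constant $\mu_r$, with $\mu_1=0$ and $\mu_2=1$. Also, $\mathbb E(|\varepsilon_t|^q|\mathcal F_{t-1})\le M$.

A2. $a(\lambda)=(1-e^{i\lambda})^{-d}e^{\psi(\lambda)}$, where $|d|\le d_0<1/2$, the coefficients $\psi_k$ are real, $\psi_0=0$ and $\|\psi\|_s\le M$.

Let $\mathcal P$ be the class of all processes (1) satisfying A1 and A2 for given $(s,q,d_0,M)$, with arbitrary $\mu$ and $\sigma>0$. We take $M$ large enough to admit Gaussian innovations. Our condition on the exponents is

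$$s>\frac12,\qquad q>\frac{8(s+1)}{2s-1}.\tag{3}$$

Neither a density for the innovations nor causality of the filter is assumed. Stationary invertible ARFIMA and fractional exponential models satisfy A2 for every $s$, with a suitable $M$. For them any $q>4$ will do, and A1 is the innovation condition of [6] plus a bounded conditional moment of order slightly above four.

Section 2 constructs the transformation, states its properties and shows that $s>1/2$ is necessary. Section 3 treats composite hypotheses and local alternatives, and Section 4 collects some remarks. Section 5 contains the lemmas, of which Lemma 2 is the main one. The theorems are proved in Section 6.

**2. A corrected periodogram.** Under (3), fix $c$ with

$$\frac2q<c<\frac{2s-1}{4s+4},\tag{4}$$

and put $m=\lceil n^{1/(2s+2)}\rceil$ and $H=\lfloor n^{1/2}/\log^3n\rfloor$. All auxiliary random variables are drawn independently, and $z$, with or without marks, denotes a standard normal variable or vector. Products and ratios of vectors are taken coordinatewise.

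*Step 1: a rough estimate of $f$.* Divide $(0,\pi]$ into $H$ equal intervals. On the $i$th interval, $i\ge2$, let $\hat\Lambda(\lambda)$ be the logarithm of the average of the $I_j$ with $\lambda_j$ in that interval. On the first interval use the value from the second. Set

$$\hat\gamma_k=\frac2\pi\int_0^\pi\hat\Lambda(\lambda)\cos(k\lambda)\,d\lambda,\qquad\tilde\gamma_k=\hat\gamma_k+(m/n)^{1/2}(\log n)^4z_k,\qquad0\le k\le2m.$$

Let $\tilde d$ be the point of $[-d_0,d_0]$ nearest to $(2m)^{-1}\sum_{k=m+1}^{2m}k\tilde\gamma_k$, and define

$$\log\tilde f(\lambda)=\frac{\tilde\gamma_0}2+\sum_{k=1}^m\tilde\gamma_k\cos(k\lambda)+2\tilde d\sum_{k>m}\frac{\cos(k\lambda)}k.$$

*Step 2: adding noise.* Let $B$ be the matrix with entries $B_{jk}=2n^{-1/2}\cos(k\lambda_j)$, for $1\le j\le N$ and $0\le k\le N$. Put

$$\delta_k=n^c\Big(\frac{k+1}n\Big)^{1/2},\qquad C=B\,\mathrm{diag}(\delta_0,\dots,\delta_N)B'.$$

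Draw $Z\sim\mathcal N(0,C)$, draw $\zeta$ uniformly from $[-n^{-1/2}\log n,\,n^{-1/2}\log n]$, and set

$$Y=(1+\zeta)I/\tilde f+Z.$$

*Step 3: removing noise.* Let $\Pi(y)$ be the law $\mathcal N(y-C\mathbf 1,C)$ conditioned on $(0,\infty)^N$, where $\mathbf 1=(1,\dots,1)'$. Draw $W$ from $\Pi(Y)$. The *corrected periodogram* is

$$I_j^*=\tilde f_jW_j,\qquad j=1,\dots,N.$$

*Step 4: returning to the time domain.* With phases $\omega_j$ uniform on $[0,2\pi]$, put

$$\varepsilon_t^*=n^{-1/2}\Big(z+2\sum_{j=1}^NW_j^{1/2}\cos(t\lambda_j+\omega_j)\Big),\qquad1\le t\le n.$$

For all other $t$, let the $\varepsilon_t^*$ be independent standard normal. The *corrected series* is $X_t^*=\sum_u\tilde a_u\varepsilon^*_{t-u}$, $1\le t\le T$, where the $\tilde a_u$ are the Fourier coefficients of $\tilde f^{1/2}$.

If an average in Step 1 vanishes, set $I^*=I$ and $X^*=0$. Both outputs are scale equivariant and depend on the data only through $I$.

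Write $\mathrm{TV}(U,V)$ for the total variation distance between the laws of $U$ and $V$. Let $X^G$ be a record of length $T$ from the centered Gaussian process with spectral density $f/2\pi$. Bartlett's process at the true spectrum is

$$\alpha_T(\lambda)=N^{1/2}\bigg(\frac{\sum_{j\le N\lambda/\pi}I_j/h_j}{\sum_{j\le N}I_j/h_j}-\frac\lambda\pi\bigg),$$

and $\alpha_T^*$ is the same process computed from $I^*$.

THEOREM 1. *Assume (3). As $T\to\infty$, uniformly over $\mathcal P$:*

(a) $\mathrm{TV}\big(I^*,\,((1+\zeta)f_jE_j)_{j=1}^N\big)\to0$;

(b) $\mathrm{TV}\big(X^*,\,(1+\zeta)^{1/2}X^G\big)\to0$;

(c) $\sup_{\lambda\in[0,\pi]}|\alpha_T^*(\lambda)-\alpha_T(\lambda)|\to0$ *in probability.*

*In* (a) *and* (b), *$\zeta$ is independent of $E$ and of $X^G$.*

The common factor $1+\zeta$ cancels from every scale invariant statistic. In particular, the normalized partial sums of $I_j^*/h_j$ are close in total variation to uniform order statistics. No ordinate is trimmed, tapered or pooled. By (c), the correction leaves Bartlett's process unchanged to first order.

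Two requirements determine the noise in Step 2. It hides the innovation law when $n^{-1}\sum_k\delta_k^{-2}$ is small (Lemma 2). It can be removed without knowing $f$ when $n\sum_k\delta_k^2\hat\Delta_k^2$ is small, where the $\hat\Delta_k$ are the discrete Fourier coefficients of $\tilde f/f-1$ (Lemma 7). Smoothness above $1/2$ allows both.

Call a possibly randomized decision rule *invariant* if it is unaffected by multiplying its argument by a positive constant.

COROLLARY 1. *Assume (3). Consider any sequence of decision problems about $h$ with losses in $[0,1]$.*

(a) *An invariant rule for Whittle's model, applied to $I^*$, has the risk it has in Whittle's model, up to $o(1)$. An invariant rule for $X^G$, applied to $X^*$, has its Gaussian risk, up to $o(1)$. The errors are uniform over $\mathcal P$, over rules and over losses.*

(b) *The minimax risks of invariant rules over $\mathcal P$, over the centered Gaussian members of $\mathcal P$, and in Whittle's model differ by $o(1)$.*

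For tests, part (a) transfers the entire power function. The null hypothesis is arbitrary: it may be nonparametric, shape constrained or unidentified. The statistic need only be measurable. Coverage probabilities of confidence bands and sharp risk bounds for bounded losses transfer in the same way. By part (b), not knowing the innovation law has no asymptotic minimax cost.

The smoothness condition cannot be weakened, even if the scale is ignored.

THEOREM 2. *Let $0\le s\le1/2$, with any $q$ and $d_0$. No sequence of randomized transformations $I^*$ of $(X_1,\dots,X_T)$ satisfies*

$$\sup_{\mathcal P}\mathrm{TV}\bigg(\frac{I^*}{\sum_jI_j^*},\ \frac{hE}{\sum_jh_jE_j}\bigg)\to0.$$

**3. Composite hypotheses and local alternatives.** Consider the null hypothesis $h\in\{h_\theta:\theta\in\Theta\}$ studied in [6], where $\Theta$ is a subset of a Euclidean space. Put $\vartheta=(\tau,\theta')'$ and

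$$f_\vartheta=e^\tau h_\theta,\qquad\phi_\theta=\frac{\partial}{\partial\vartheta}\log f_\vartheta,\qquad\Sigma_\theta=\frac1\pi\int_0^\pi\phi_\theta\phi_\theta'\,d\lambda.$$

We omit the subscript of $\phi$ and $\Sigma$ at the true value $\vartheta_0=(\tau_0,\theta_0')'$.

A3. The point $\theta_0$ is interior and $\Sigma$ is nonsingular. Near $\theta_0$, the first two $\theta$-derivatives of $\log h_\theta(\lambda)$ are continuous in $(\theta,\lambda)$ for $\lambda\in(0,\pi]$, and are bounded by a multiple of $1+|\log\lambda|$.

A4. The estimator $\hat\vartheta(\cdot)=(\hat\tau,\hat\theta')'$ is scale equivariant and is efficient in Whittle's model:

$$N^{1/2}\big(\hat\vartheta(f_{\vartheta_0}E)-\vartheta_0\big)=\Sigma^{-1}N^{-1/2}\sum_j\phi_j(E_j-1)+o_p(1).$$

Assumption A4 concerns independent exponential variables only. It is the usual expansion of their maximum likelihood estimator, which is the Whittle estimator.

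Evaluate $\hat\vartheta$ at $I^*$ and define the residual ordinates by

$$\vartheta^*=\hat\vartheta+(N\Sigma_{\hat\theta})^{-1/2}z,\qquad U_j=I_j^*/f_{\vartheta^*}(\lambda_j).$$

Give $U$ a fixed value when these expressions are undefined. Offsetting parameter estimation by randomization is an old device; see Durbin [8] and Liese and Liu [16].

We consider the alternatives

$$H_{1T}:\ f=f_{\vartheta_0}\exp(N^{-1/2}l),$$

where $l$ is continuous on $(0,\pi]$ and bounded by a multiple of $1+|\log\lambda|$. The null corresponds to $l=0$. Let $l^\perp$ be the residual of the projection of $l$ on the components of $\phi$ in $L^2(0,\pi)$.

THEOREM 3. *Assume (3),* A3 *and* A4. *For any sequence of processes in $\mathcal P$ satisfying $H_{1T}$,*

$$\mathrm{TV}\Big(U,\ \big(\exp(N^{-1/2}l_j^\perp)E_j\big)_{j=1}^N\Big)\to0.$$

Under the null, the whole vector $U$ is therefore asymptotically a standard exponential sample. Any test of that simple hypothesis becomes an asymptotically distribution free test of the composite time series model, with the same critical values. This includes the Kolmogorov–Smirnov and Cramér–von Mises functionals. It also includes statistics that weak convergence of Bartlett's process does not cover, such as Fisher's statistic, multiscale scans and Portmanteau statistics with any data-driven number of lags.

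**4. Final remarks.** Randomization cannot be avoided in Theorem 1, because any nonrandom function of binary white noise has a discrete law. The construction needs values of $s$, $q$ and $d_0$ for which the assumptions hold, but the limit laws do not depend on them.

The threshold $s>1/2$ is sharp. We do not claim that the moment condition in (3) is sharp, and it becomes demanding as $s$ approaches $1/2$. As in [6], A1 excludes conditional heteroskedasticity. The results are asymptotic, and we have not studied the accuracy of the construction in small samples.

**5. Lemmas.** By equivariance we take $\sigma=1$. The periodogram does not depend on $\mu$. The symbol $\lesssim$ denotes inequality up to a constant that depends neither on $n$ nor on the member of $\mathcal P$, and all limits are uniform over $\mathcal P$. We write $U\approx V$ for $\mathrm{TV}(U,V)\to0$, and $\|\cdot\|$ for the Euclidean norm of vectors and tensors.

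Vectors $x\in\mathbb R^n$ are indexed cyclically by $\mathbb Z_n$, and $|k|\le N$ is the cyclic distance from $k$ to $0$. Put $\rho_k(x)=n^{-1/2}\sum_tx_tx_{t+k}$. The periodogram $J(x)$ of $x$ satisfies

$$J(x)=n^{-1}\|x\|^2\,\mathbf 1+B\rho(x),\qquad\text{where }\rho(x)=(0,\rho_1(x),\dots,\rho_N(x))'.\tag{5}$$

For standard normal $x$, $J(x)$ has the law of $E$.

The first lemma is the standard cumulant expansion [1, 13].

LEMMA 1. *Let $x$ be a centered random variable with all moments finite and cumulants $\kappa_r$. If $|\varphi^{(R+1)}(y)|\le A(1+|y|)^p$ for all $y$, then*

$$\Big|\mathbb E\,x\varphi(x)-\sum_{r=1}^R\frac{\kappa_{r+1}}{r!}\mathbb E\varphi^{(r)}(x)\Big|\le K_{R,p}\,A\,\mathbb E(1+|x|)^{R+p+2}.$$

PROOF. The left side vanishes for polynomials of degree at most $R$, by the recursion between moments and cumulants. Subtract the Taylor polynomial at zero. The $r$th derivative of the remainder is bounded by $A(1+|y|)^{p+R+1-r}$. Now use $|\kappa_r|\le K_r\mathbb E|x|^r$ and Hölder's inequality. □

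The next lemma is an invariance principle for all the sample autocovariances simultaneously.

LEMMA 2. *Assume* A1. *Let $1/q<b\le1/4$ and $\eta=n^{-b}$. Let $w_1,\dots,w_N\ge0$ satisfy $\sum_kw_k^2\le\eta^4/n$, and put $S(x)=((nw_k)^{1/2}\rho_k(x))_{k=1}^N$. Then, for $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$ and uniformly in $w$,*

$$S(\varepsilon)+z'\approx S(z)+z'.$$

PROOF. The assumption on $w$ gives

$$\sum_kw_k\le\eta^2,\qquad\max_kw_k\le\eta^2n^{-1/2}.\tag{6}$$

It suffices to compare $\mathbb EF(S(\varepsilon))$ with $\mathbb EF(S(z))$, where $F(y)=\mathbb EF_0(y+z')$ and $|F_0|\le1$. Bessel's inequality for Hermite polynomials gives $\|\nabla^rF\|^2\le r!$.

Set $w_0=0$. Let $\mathbf e_{tl}$ be $w_{|t-l|}^{1/2}$ times the $|t-l|$th unit vector of $\mathbb R^N$, with $\mathbf e_{tt}=0$. The map $S$ is affine in each coordinate, and

$$D_t:=\frac{\partial S}{\partial x_t}=\sum_lx_l\mathbf e_{tl},\qquad\|D_t\|^2\le2\sum_lw_{|t-l|}x_l^2.\tag{7}$$

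Fix $b'\in(1/q,b)$ and put $L=n^{b'}$. Then $L\le n^{1/4}$, $nL^{-q}\to0$, and $L\eta$ is a negative power of $n$.

*(i) Reduction to bounded independent variables.* Let the $\xi_t$ be independent copies of the standardized version of $\varepsilon_01\{|\varepsilon_0|\le L\}$, independent of $\varepsilon$. Then $|\xi_t|\lesssim L$, $\mathbb E|\xi_t|^q\lesssim1$, and $|\mathbb E\xi_t^r-\mu_r|\lesssim L^{r-q}$ for $r<q$.

Replace $\varepsilon_t$ by $\xi_t$ successively for $t=n,n-1,\dots,1$. At step $t$, expand $F(S)$ in the $t$th coordinate up to the largest integer order below $q$. The coefficients depend only on $\mathcal F_{t-1}$ and on $\xi_{t+1},\dots,\xi_n$. The remainder is $O(|x_t|^q\|D_t\|^q)$. By (6), (7) and Minkowski's inequality, $\mathbb E\|D_t\|^q\lesssim\eta^q$. Hence A1 gives

$$|\mathbb EF(S(\varepsilon))-\mathbb EF(S(\xi))|\lesssim n\Big(\eta^q+\sum_{r<q}L^{r-q}\eta^r\Big)\lesssim nL^{-q}\to0.$$

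Now put $x=(1-u)^{1/2}\xi+u^{1/2}z$ for $0<u<1$. It remains to show that, uniformly in $u$,

$$\frac d{du}\mathbb EF(S(x))=u^{-1/2}o(1).\tag{8}$$

The $r$th absolute moments and cumulants of $x_t$ and of $\xi_t$ are $O(L^{(r-4)_+})$. By Rosenthal's inequality for nonnegative summands, for each fixed integer $r\ge1$,

$$\mathbb E\|D_t\|^{2r}\lesssim\eta^{2r}+\eta^2(L^2\eta^2n^{-1/2})^{r-1}\lesssim\eta^{2r}.\tag{9}$$

*(ii) Expansion in diagrams.* A *diagram* $\mathcal G$ is a connected multigraph without loops, with two kinds of vertices. *Inner* vertices have degree at least two, and at least one of them has degree at least three. *Free* vertices have degree one. Let $|\mathcal G|$ be the number of edges. Define

$$\mathrm{val}(\mathcal G)=\sum_{(t_v)}\mathbb E\bigg[\prod_{v\text{ free}}x_{t_v}\,\Big\langle\nabla^{|\mathcal G|}F(S(x)),\bigotimes_{\text{edges }vv'}\mathbf e_{t_vt_{v'}}\Big\rangle\bigg],\qquad\mathrm{wt}(\mathcal G)=\prod_{v\text{ inner}}L^{(\deg v-4)_+}.$$

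The sum runs over all labelings of the vertices by elements of $\mathbb Z_n$, with repetitions allowed. Choose a fixed $G_0$ such that $n(L\eta)^{G_0}\to0$, and then a fixed $R$ such that $n^{3G_0}(L\eta)^{R+1-G_0}\to0$.

The derivative in (8) equals

$$\frac12\sum_t\mathbb E\Big[\big(u^{-1/2}z_t-(1-u)^{-1/2}\xi_t\big)\frac{\partial}{\partial x_t}F(S(x))\Big].$$

Apply Gaussian integration by parts to $z_t$ and Lemma 1 to $\xi_t$. The second derivatives cancel, leaving

$$-\frac12\sum_{r=3}^{R+1}\frac{\kappa_r(\xi_0)(1-u)^{r/2-1}}{(r-1)!}\sum_t\mathbb E\langle\nabla^rF(S(x)),D_t^{\otimes r}\rangle+O\big(n(L\eta)^{R+2}\big).$$

By (7), the sum over $t$ is the value of a star with $r$ free vertices. Its coefficient is bounded by a multiple of the weight of that star.

Suppose that a diagram has fewer than $G_0$ edges and has a free vertex $v$. For each labeling, apply Lemma 1 to the factor $x_{t_v}$, conditionally on the other coordinates. Each of the $r$ derivatives acts in one of two ways.

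- It may fall on the factor belonging to another free vertex. That vertex must then have label $t_v$, and it merges with $v$.
- It may fall on $F$. This produces a factor $D_{t_v}$, that is, an edge from $v$ to a new free vertex. Note that $D_{t_v}$ does not depend on $x_{t_v}$.

Thus $v$ becomes an inner vertex of degree $r+1\ge2$, with coefficient $O(\kappa_{r+1}(x_0))$. The result is again a diagram.

For the remainder in Lemma 1 we may take $p=G_0$. The constant $A$ is then a multiple of $\sum_{i=0}^{G_0}\|D_{t_v}\|^{R+1-i}$ times at most $G_0$ factors $1+|x_l|$ with $l\ne t_v$. There are at most $n^{G_0}$ labelings, and the weight is at most $L^{2G_0}$. By (9), the weighted remainder is $O(n^{3G_0}(L\eta)^{R+1-G_0})=o(1)$.

Each expansion adds an inner vertex, and a diagram with fewer than $G_0$ edges has at most $G_0$ vertices. The procedure therefore stops after at most $G_0$ rounds. Up to $o(1)$, the derivative in (8) is a sum of boundedly many terms $O(\mathrm{wt}(\mathcal G)|\mathrm{val}(\mathcal G)|)$. Each of these diagrams has bounded size, and it has either at least $G_0$ edges or no free vertex.

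*(iii) Diagrams with at least $G_0$ edges.* Let there be $p$ inner and $p'$ free vertices. Choose a spanning tree of the inner vertices, and let $\chi$ be the number of other edges between inner vertices. Then $|\mathcal G|=p-1+\chi+p'$, and

$$\mathrm{wt}(\mathcal G)\le\prod_{v\text{ inner}}L^{\deg v-2}\le L^{2\chi+p'}.$$

Summing over the labels of the free vertices produces $p'$ tensor factors of the form $D_t$. Fix the label of one inner vertex. Each assignment of lags $|t_v-t_{v'}|$ to the tree edges arises from at most $2^{p-1}$ labelings, and different assignments give orthogonal tensors. By (6) and (9), the resulting tensor has mean squared norm

$$O\big(\eta^{2(p-1)}(\eta^2n^{-1/2})^\chi\eta^{2p'}\big).$$

Summing over the fixed label gives

$$\mathrm{wt}(\mathcal G)|\mathrm{val}(\mathcal G)|\lesssim n\,\eta^{p-1}(L^2\eta n^{-1/4})^\chi(L\eta)^{p'}\le n(L\eta)^{G_0}\to0.$$

*(iv) Diagrams with no free vertex and $p\ge3$ vertices.* Here $\sum_v(\deg v-2)=2\chi-2$ is positive, so $\chi\ge2$. Also $\mathrm{wt}(\mathcal G)\le L^{2(\chi-2)}$. This is trivial if all degrees are at most four, and otherwise follows from $\sum_v(\deg v-4)_+\le\sum_v(\deg v-2)-2$.

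The value is bounded by a multiple of the norm of the nonrandom tensor $\mathcal A=\sum_{(t_v)}\bigotimes\mathbf e_{t_vt_{v'}}$. A given list of lags arises from $O(n)$ labelings. Hence

$$\|\mathcal A\|^2\lesssim n\sum_{(t_v)}\ \prod_{\text{edges }vv'}w_{|t_v-t_{v'}|}.\tag{10}$$

For each labeling, choose a spanning tree that maximizes the sum of the $w$-values of its edges. The $w$-value of a non-tree edge is then at most that of every edge on the tree path between its endpoints.

We claim that there are two non-tree edges that can be paired with two distinct tree edges, one on each of their paths. If not, all non-tree edges are parallel to a single tree edge. Since $p\ge3$, the tree has a leaf not on that edge. That leaf has degree one in $\mathcal G$, a contradiction.

Bound the $w$-values of these two non-tree edges by those of their partners, and those of the other $\chi-2$ non-tree edges by $\max_kw_k$. There are boundedly many choices of tree and pairing. For each choice, sum over all labelings along the tree. This gives

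$$\|\mathcal A\|^2\lesssim n^2\Big(\sum_kw_k^2\Big)^2\Big(\sum_kw_k\Big)^{p-3}(\max_kw_k)^{\chi-2}\le\eta^8(\eta^2n^{-1/2})^{\chi-2}.$$

Because $L^4\eta^2n^{-1/2}\le1$, we obtain $\mathrm{wt}(\mathcal G)|\mathrm{val}(\mathcal G)|\lesssim\eta^4$.

*(v) Two vertices joined by $r$ edges.* Write $\partial_k$ for differentiation with respect to the $k$th argument of $F$. Then

$$\mathrm{val}(\mathcal G)=2n\sum_kw_k^{r/2}\,\mathbb E\,\partial_k^rF(S(x)).$$

For $r\ge4$, the squared weighted value is at most a multiple of

$$L^{4(r-4)}n^2\sum_kw_k^r\le\eta^8(L^4\eta^2n^{-1/2})^{r-4}\le\eta^8.$$

The case $r=3$, which carries the squared skewness, needs a further integration by parts. Let $A_k(x)\in\mathbb R^n$ have coordinates $(x_{t+k}+x_{t-k})/(2n^{1/2})$. For $1\le k,l\le N$,

$$A_k\cdot\nabla_x\rho_l=n^{-1/2}(\rho_{k-l}+\rho_{k+l})=1\{k=l\}+\beta_{kl},\qquad\mathbb E\beta_{kl}^2\lesssim1/n.$$

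The $t$th coordinate of $A_k$ does not involve $x_t$, and $\mathbb E(z\cdot A_k)^2\lesssim1$. Integrating by parts in $z$ gives

$$u^{-1/2}\,\mathbb E\big[(z\cdot A_k)\partial_k^2F\big]=(nw_k)^{1/2}\,\mathbb E\,\partial_k^3F+\sum_l(nw_l)^{1/2}\,\mathbb E\big[\beta_{kl}\partial_l\partial_k^2F\big].$$

Multiply by $n^{1/2}w_k$, sum over $k$ and apply the Cauchy–Schwarz inequality. We obtain

$$|\mathrm{val}(\mathcal G)|\lesssim\Big(n\sum_kw_k^2\Big)^{1/2}\Big\{u^{-1/2}+\Big(\sum_lw_l\Big)^{1/2}\Big\}\lesssim\eta^2u^{-1/2}.$$

The weight of this diagram is one. This proves (8). □

By (4), we can fix $s'$ and $c'$ such that

$$\frac12<s'<\min(s,1),\qquad c<c'<\frac{s-s'}{2s+2}.$$

Extend each $u\in\mathbb R^N$ to an even sequence on $\mathbb Z_n$ with $u_0=0$, and define

$$\hat u_k=\frac1n\sum_{j\in\mathbb Z_n}u_je^{-ik\lambda_j},\qquad[u]^2=\sum_{k\in\mathbb Z_n}|k|\hat u_k^2,\qquad\|u\|_*=\max_j|u_j|+[u].$$

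In these norms a function is identified with its values at $\lambda_1,\dots,\lambda_N$. Note that $(B'u)_k=n^{1/2}\hat u_k$. Let

$$\ell(\lambda)=-2\log|1-e^{i\lambda}|=2\sum_{k\ge1}\frac{\cos(k\lambda)}k.$$

LEMMA 3. (a) *We have $\|\ell\|_*\lesssim\log^2n$, and $\|\varphi\|_*\lesssim\|\varphi\|_{s'}$ for every real even function $\varphi$. If $\max_j|u_j|\le1$, then $\|e^u-1\|_*\lesssim\|u\|_*$.*

(b) *For $u,v\in\mathbb R^N$,*

$$\|Cu\|\lesssim n^c\|u\|_*,\qquad u'Cu\lesssim n^{c+1/2}\|u\|_*^2,\qquad(vu)'C(vu)\lesssim\|v\|_*^2\,u'Cu.$$

(c) *The matrix $C$ is nonsingular. Put $|e|_C^2=e'C^{-1}e$. If a random vector $e$ satisfies $\mathbb E(B'e)_k^2\le A/n$ for all $k$, then $\mathbb E|e|_C^2\lesssim An^{-c}$. In particular, $|e|_C\lesssim n^{-c/2}\sum_j|e_j|$.*

PROOF. (a) The sequence $\ell$ has total variation $O(\log n)$ on $\mathbb Z_n$. Hence $|\hat\ell_k|\lesssim|k|^{-1}\log n$ for $k\ne0$, which gives the first bound.

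Changing the entry at $j=0$ by an amount $y$ changes $[\,\cdot\,]$ by at most $|y|$. With its true value at zero, $\varphi$ has discrete Fourier coefficients $\sum_l\varphi_{k+ln}$. Since $2s'>1$, for $|k|\le N$,

$$\Big|\sum_l\varphi_{k+ln}\Big|^2\lesssim\sum_l(1+|l|)^{2s'}|\varphi_{k+ln}|^2.\tag{11}$$

Also $|k|(1+|l|)^{2s'}\lesssim|k+ln|^{2s'}$ and $\sup|\varphi|\lesssim\|\varphi\|_{s'}$. The second bound follows.

The identity $\sum_{l=1}^{n-1}\sin^2(\pi kl/n)/\sin^2(\pi l/n)=|k|(n-|k|)$ shows that $[u]^2$ is within a factor of two of

$$n^{-2}\sum_{j\ne j'}\frac{(u_j-u_{j'})^2}{|e^{i\lambda_j}-e^{i\lambda_{j'}}|^2}.$$

This gives the third bound.

(b) The operator norm of $B$ is bounded. Therefore

$$\|Cu\|^2\lesssim n\sum_{k=0}^N\delta_k^2\hat u_k^2\lesssim n^{2c}\|u\|_*^2.$$

Put $\langle k\rangle=(1+|k|)^{1/4}$. Then $u'Cu$ is within a factor of two of $n^{c+1/2}\sum_{k\in\mathbb Z_n}\langle k\rangle^2\hat u_k^2$, which gives the second bound.

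In the coordinates $\langle k\rangle\hat u_k$, multiplication by $v$ has the matrix

$$\hat v_{k-l}+\hat v_{k-l}\big(\langle k\rangle/\langle l\rangle-1\big).$$

The first term has operator norm $\max_j|v_j|$. The second has Hilbert–Schmidt norm $O([v])$, because $\sum_l(\langle l+i\rangle/\langle l\rangle-1)^2\lesssim|i|$. To see this for $i\ne0$, note that the summand is $O(|i|^{1/2}(1+|l|)^{-1/2})$ when $|l|\le2|i|$, and $O(i^2/l^2)$ otherwise.

(c) By Fourier inversion, $e=By$ with $y_0=(B'e)_0/2$ and $y_k=(B'e)_k$ for $k\ge1$. So $B$ has full row rank. For every $y$,

$$|By|_C^2\le\sum_ky_k^2/\delta_k,\qquad\text{and}\qquad\sum_k\delta_k^{-1}\lesssim n^{1-c}.\tag{12}$$

The claims follow, the last one from $|(B'e)_k|\le2n^{-1/2}\sum_j|e_j|$. □

Call a random vector $e$ *negligible* if $|e|_C\to0$ in probability. If $(V,e)$ is independent of $Z$, conditioning on $(V,e)$ gives

$$\mathrm{TV}(V+e+Z,\,V+Z)\le\mathbb E\min(1,|e|_C).\tag{13}$$

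Negligible vectors can therefore be dropped in the presence of $Z$ or $Z/2$.

Put $\mathcal D(u)=n^{-1/2}\sum_{t=1}^ne^{itu}$, and let $\mathcal K=|\mathcal D|^2/2\pi$ be Fejér's kernel. On $[-\pi,\pi]$ it satisfies $\mathcal K(u)\lesssim n^{-1}(|u|+1/n)^{-2}$. Integrals without limits are taken over this interval. The next lemma adapts familiar estimates of the kind found in [17].

LEMMA 4. *Let $a=(1-e^{i\lambda})^{-d}e^\psi$, with $|d|\le\max(d_0,1/4)$ and $\|\psi\|_{s'}\lesssim1$. Put*

$$Q_{r,j}=\int\mathcal K(u)\,\big|a(\lambda_j+u)/a(\lambda_j)-1\big|^r\,du.$$

*Then, with sums over $1\le j\le N$,*

$$\sum_jQ_{2,j}\lesssim\log^2n,\qquad\sum_jQ_{1,j}^2\lesssim1,\qquad\sum_{j>\log n}Q_{1,j}^2\to0.$$

PROOF. Let $a^0=(1-e^{i\lambda})^{-d}$. Since $\psi$ is bounded,

$$|a(\lambda_j+u)/a(\lambda_j)-1|\lesssim|a^0(\lambda_j+u)/a^0(\lambda_j)-1|+|\psi(\lambda_j+u)-\psi(\lambda_j)|.$$

For $|u|\le\lambda_j/2$, the first term is $O(|u|/\lambda_j)$. For $|u|>\lambda_j/2$, let $\lambda\in[-\pi,\pi]$ equal $\lambda_j+u$ modulo $2\pi$. The first term is then $O(1+(|\lambda|/\lambda_j)^{-d})$, and $\mathcal K(u)\lesssim n^{-1}(\lambda_j+|\lambda|)^{-2}$. Integration shows that this term contributes $O(j^{-1}\log(j+1))$ to $Q_{r,j}$ for $r=1,2$.

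For the second term, Parseval's identity and (11) give

$$\sum_j|\psi(\lambda_j+u)-\psi(\lambda_j)|^2\lesssim n\sum_{k\in\mathbb Z}(1+|k|/n)^{2s'}|e^{iku}-1|^2|\psi_k|^2\lesssim n(|u|+1/n)^{2s'}.$$

Its contribution to $\sum_jQ_{2,j}$ is therefore $O(1)$. By Minkowski's inequality, its contribution to $(\sum_jQ_{1,j}^2)^{1/2}$ is $O(n^{1/2-s'})$. □

LEMMA 5. *Assume* A1, A2 *and (3). Then $I/f=J(\varepsilon)+\nu+e$, where $\nu$ is nonrandom, $\|\nu\|\to0$ and $e$ is negligible. Moreover, for nonrandom $u\in\mathbb R^N$,*

$$\mathbb E\Big(\sum_ju_j(I_j/f_j-1)\Big)^2\lesssim\|u\|^2\log^4n.\tag{14}$$

PROOF. Under A1, mixed moments of order at most four equal those of independent variables. So the variance of a quadratic form in the innovations is bounded by a multiple of the sum of the squared moduli of its coefficients.

Put $v_j=n^{-1/2}\sum_{t=1}^n\varepsilon_te^{it\lambda_j}$ and $r_j=n^{-1/2}\sum_{t=1}^nX_te^{it\lambda_j}/a(\lambda_j)-v_j$. Then

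$$I_j/f_j=J_j(\varepsilon)+2\,\mathrm{Re}(r_j\bar v_j)+|r_j|^2.$$

Parseval's identity gives $\mathbb E|r_j|^2=Q_{2,j}$ and $|\mathbb Er_j\bar v_j|\le Q_{1,j}$. The coefficient sequences of the $v_j$ are orthonormal. Hence Lemma 4 and the variance bound give

$$\mathrm{Var}\Big(\sum_ju_j\mathrm{Re}(r_j\bar v_j)\Big)\lesssim\sum_ju_j^2Q_{2,j}\lesssim\max_ju_j^2\log^2n,\qquad\mathbb E\Big(\sum_j|r_j|^2\Big)^2\lesssim\log^4n.\tag{15}$$

Take $\nu_j=2\,\mathrm{Re}(\mathbb Er_j\bar v_j)1\{j>\log n\}$, so that $\|\nu\|\to0$. The vector $e$ consists of the centered cross terms, their means for $j\le\log n$, and the $|r_j|^2$. Each part is negligible, by (15), Lemma 4 and Lemma 3(c).

Finally, $\sum_ju_j(J_j(\varepsilon)-1)$ has mean zero and variance $O(\|u\|^2)$. Together with (15) and $\sum_jQ_{1,j}^2\lesssim1$, this proves (14). □

The noise added in Step 1 makes $\tilde f$ asymptotically independent of the data. It plays the role of Le Cam's discretization of a preliminary estimator [14], and makes sample splitting unnecessary.

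LEMMA 6. *Assume* A1, A2 *and (3). There is a nonrandom vector $\bar\gamma$ such that replacing $\hat\gamma$ by $\bar\gamma$ in Step 1 changes the joint law of the data and $\tilde\gamma$ by $o(1)$ in total variation. After this replacement, with probability tending to one,*

$$\log(f/\tilde f)=(d-\tilde d)\ell+\psi^\circ,\qquad|d-\tilde d|+\|\psi^\circ\|_{s'}\le n^{-c'}/8.\tag{16}$$

PROOF. Define $\bar\Lambda$ and $\bar\gamma$ as in Step 1, with $f_j$ in place of $I_j$. On the $i$th interval, $\hat\Lambda-\bar\Lambda=\log(1+y_i)$, where $y_i$ is a weighted average of the $I_j/f_j-1$. The weights are $O(H/n)$, because $f$ varies by a bounded factor on each interval after the first. By (14),

$$\sum_i\mathbb Ey_i^2\lesssim H^2n^{-1}\log^4n\to0.$$

In particular, with probability tending to one no average vanishes, and $\log(1+y_i)=y_i+O(y_i^2)$ for all $i$.

The linear terms contribute to $\hat\gamma_k-\bar\gamma_k$ a sum of the form (14) with weights $O(1/n)$. The quadratic terms contribute $o_p(1/H)$, uniformly in $k$. Thus

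$$\|\hat\gamma-\bar\gamma\|=O_p\big((m/n)^{1/2}\log^3n\big).$$

This is of smaller order than the standard deviation of each coordinate of the noise in Step 1. Conditioning on the data proves the first claim.

Write $\log f=d\ell+\varphi$, with $\varphi=2\,\mathrm{Re}\,\psi=\sum_{k\ge1}b_k\cos(k\lambda)$. The cosine coefficients of $\log f$ are $\gamma_0=0$ and $\gamma_k=2d/k+b_k$. Let $o_i$ be the oscillation of $\varphi$ on the $i$th interval. The Sobolev embedding, rescaled to each interval and summed, gives

$$H^{-1}\sum_io_i^2\lesssim H^{-2\min(s,1)}.$$

On the $i$th interval, $i\ge2$, we have $|\bar\Lambda-\log f|\lesssim1/i+o_i$. On the first interval the bound is $1+|\log(H\lambda)|+o_1+o_2$. So $\bar\Lambda-\log f$ is the sum of a function with $L^1$ norm $O(H^{-1}\log H)$ and a function with $L^2$ norm $O(H^{-\min(s,1)})$.

Since $m\le H$ for large $n$ and $mn^{-1/2}\lesssim m^{-s}$, with probability tending to one,

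$$\Big(\sum_{k=0}^{2m}(\tilde\gamma_k-\gamma_k)^2\Big)^{1/2}\le m^{-s}\log^5n.$$

By the Cauchy–Schwarz inequality and $\sum_{k>m}b_k^2\lesssim m^{-2s}$, it follows that $|d-\tilde d|\lesssim m^{1/2-s}\log^5n$. Finally,

$$\psi^\circ=-\frac{\tilde\gamma_0}2+\sum_{k=1}^m\Big(\gamma_k-\tilde\gamma_k-\frac{2(d-\tilde d)}k\Big)\cos(k\lambda)+\sum_{k>m}b_k\cos(k\lambda).$$

Hence $|d-\tilde d|+\|\psi^\circ\|_{s'}\lesssim m^{s'-s}\log^5n=o(n^{-c'})$. □

Adding Gaussian noise and then sampling from the posterior is one step of the proximal sampler of Lee, Shen and Tian [15]. Step 3 uses the posterior for exponential variables with unit means. The last lemma bounds the error when the true means differ from one.

LEMMA 7. *Let $g\in[1/2,2]^N$ be nonrandom, and put $\Delta=1/g-\mathbf 1$ and $Y^0=gE+Z$.*

(a) *For nonrandom $v\in\mathbb R^N$, $\mathrm{TV}(Y^0+v,Y^0)\lesssim\|v\|$.*

(b) *If $W^0$ is drawn from $\Pi(Y^0)$, then $\mathrm{TV}\big((Y^0,W^0),(Y^0-C\Delta,\,gE)\big)\lesssim\|C\Delta\|$.*

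PROOF. (a) We may assume $\|v\|\le1/4$. The Kullback–Leibler divergence between the laws of $(g+v)E$ and $gE$ is $O(\|v\|^2)$. Also $(g+v)E=gE+v+e$, with $e=v(E-\mathbf 1)$ and $\mathbb E(B'e)_k^2\le4\|v\|^2/n$. Apply Pinsker's inequality, Lemma 3(c) and (13).

(b) Given $Y^0=y$, the density of $gE$ at $x\in(0,\infty)^N$ is proportional to

$$\exp\big\{-x'(\mathbf 1+\Delta)-\tfrac12(y-x)'C^{-1}(y-x)\big\}.$$

Completing the square identifies this law as $\Pi(y-C\Delta)$. So the two pairs arise by applying the same kernel $\Pi$ to $Y^0$ and to $Y^0-C\Delta$. Now use (a). □

**6. Proofs.**

PROOF OF THEOREM 1. By Lemma 6, we may treat $\tilde f$ as a nonrandom function satisfying (16), provided that our bounds are uniform over such functions. Put

$$g=f/\tilde f,\qquad g_\zeta=(1+\zeta)g,\qquad\Delta=1/g_\zeta-\mathbf 1.$$

By Lemma 3(a), uniformly in $\zeta$,

$$\|g-\mathbf 1\|_*+\|1/g-\mathbf 1\|_*+\|\Delta\|_*\lesssim n^{-c'}\log^2n=o(n^{-c}).\tag{17}$$

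In particular $\|C\Delta\|\to0$, by Lemma 3(b).

*Part (a).* By (5) and Lemma 5,

$$(1+\zeta)I/f=(1+\zeta)n^{-1}\|\varepsilon\|^2\,\mathbf 1+B\rho(\varepsilon)+\nu+e',$$

where $e'=\zeta B\rho(\varepsilon)+\zeta\nu+(1+\zeta)e$. This vector is negligible. For its first term, use (12) and $\mathbb E\rho_k(\varepsilon)^2=1$. For its second, use $\sum_j|\zeta\nu_j|\lesssim\log n$.

We have $n^{-1}\|\varepsilon\|^2=1+O_p(n^{-1/2})$, while $\zeta$ is uniform on an interval of length $2n^{-1/2}\log n$. So, conditionally on the innovations, the total variation distance between $(1+\zeta)n^{-1}\|\varepsilon\|^2$ and $1+\zeta$ tends to zero in probability. With (13), this gives

$$(1+\zeta)I/f+Z/2\approx(1+\zeta)\mathbf 1+B\rho(\varepsilon)+\nu+Z/2.$$

The same argument for standard normal innovations gives

$$(1+\zeta)E+\nu+Z/2\approx(1+\zeta)\mathbf 1+B\rho(z)+\nu+Z/2.$$

Write $Z=B(\delta_k^{1/2}z_k')_{k=0}^N$ and take $w_k=4/(n\delta_k)$. Then $n\sum_kw_k^2\lesssim n^{-2c}\log n$. By (4), Lemma 2 applies with any $b\in(1/q,c/2)$, and it shows that the two right sides are close in total variation. Therefore

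$$(1+\zeta)I/f+Z/2\approx(1+\zeta)E+\nu+Z/2.\tag{18}$$

By (17) and Lemma 3(b), for large $n$ we have $(gu)'C(gu)\le4u'Cu$ for all $u$. So $Z$ has the law of $gZ/2$ plus an independent Gaussian vector. Multiply both sides of (18) by $g$ and add that vector. Using Lemma 7(a) conditionally on $\zeta$, we obtain

$$Y\approx g_\zeta E+g\nu+Z\approx g_\zeta E+Z.$$

Lemma 7(b), again conditionally on $\zeta$, now gives

$$(Y,W)\approx(g_\zeta E+Z-C\Delta,\ g_\zeta E).\tag{19}$$

Multiplying the second component by $\tilde f$ proves (a).

*Part (b).* By (19), we may take $W=g_\zeta E$ and condition on $\zeta$. Then $X^*$ is Gaussian. Put $\varphi(\lambda)=g_\zeta(\lambda)-1$ and $\epsilon=n^{-c'}$.

Identify a coefficient sequence $(y_u)$ with the function $\sum_uy_ue^{-iu\lambda}$ in $L^2(d\lambda/2\pi)$. The functions $\mathcal D_j=\mathcal D(\lambda_j-\cdot)$, $j\in\mathbb Z_n$, form an orthonormal basis for the sequences supported on $\{1,\dots,n\}$. Let $P_0$ be the projection on their span. The covariance operator of $\varepsilon^*$ is $1+\Gamma$, where $\Gamma=\Gamma P_0$, $\Gamma\mathcal D_0=0$, and $\Gamma\mathcal D_j=\varphi(\lambda_j)\mathcal D_j$ for $j\ne0$.

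Let $P$ be the projection on the span of the functions $e^{-it\lambda}\tilde f^{1/2}(\lambda)$, $1\le t\le T$. After a common invertible linear change of coordinates, $X^*$ and $(1+\zeta)^{1/2}X^G$ have covariance operators $1+P\Gamma P$ and $1+P\varphi P$ on the range of $P$. Here $\varphi$ acts by multiplication. The operator norm of $\Gamma$ tends to zero. By the formula for the Kullback–Leibler divergence between Gaussian laws, it suffices to show that the right side of

$$\|P(\varphi-\Gamma)P\|_{\rm HS}\le\|(\varphi-\Gamma)P_0\|_{\rm HS}+\|\varphi P\|_{\rm op}\,\|(1-P_0)P\|_{\rm HS}\tag{20}$$

tends to zero. We bound its three norms in turn.

First, fix a large constant $A$. By (16), $|\varphi|\lesssim\epsilon\log n$ for $|\lambda|\ge n^{-A}$, and

$$\int_{|\lambda|<n^{-A}}\varphi^2(1+\tilde f)\,d\lambda\lesssim n^{-3}.$$

A trigonometric polynomial $p$ with at most $T$ terms satisfies

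$$\sup|p|^2\lesssim n^2\Big(\int|p|\Big)^2\lesssim n^2\int|p|^2\tilde f,$$

because $\int1/\tilde f\lesssim1$. Hence $\|\varphi P\|_{\rm op}\lesssim\epsilon\log n$. Since $|\mathcal D_0|^2\le n$, the $L^2$ norm of $\varphi\mathcal D_0$ obeys the same bound.

Second, by (16), $g_\zeta$ equals a bounded constant times $|a^\circ|^\epsilon$, where

$$a^\circ=(1-e^{i\lambda})^{-2(d-\tilde d)/\epsilon}e^{\psi^\circ/\epsilon}.$$

Both $a^\circ$ and $1/a^\circ$ satisfy the conditions of Lemma 4. For $y>0$ we have $|y^\epsilon-1|\le\epsilon(|y-1|+|1/y-1|)$. Therefore

$$\|(\varphi-\Gamma)P_0\|_{\rm HS}^2=\int\mathcal K\varphi^2+2\sum_{j=1}^N\int\mathcal K(u)\big(\varphi(\lambda_j+u)-\varphi(\lambda_j)\big)^2du\lesssim\epsilon^2\log^2n.$$

Third, for $j\ne0$ the function $\mathcal D_j(\tilde f/\tilde f_j)^{1/2}$ lies in the range of $P$. By (16), $\tilde f^{1/2}$ is the modulus of a function covered by Lemma 4. So $\|(1-P)P_0\|_{\rm HS}^2\lesssim\log^2n$, and

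$$\|(1-P_0)P\|_{\rm HS}^2=T-\mathrm{tr}(PP_0)=T-n+\|(1-P)P_0\|_{\rm HS}^2\lesssim\log^2n.$$

Thus (20) is $O(\epsilon\log^2n)$, which proves (b).

*Part (c).* Let $u^{(k)}$ have coordinates $1\{j\le k\}/g_j$. By the definitions of $Y$ and $I^*$,

$$\sum_{j\le k}\frac{I_j^*-(1+\zeta)I_j}{f_j}=u^{(k)}\cdot Z-u^{(k)}\cdot(Y-W).\tag{21}$$

The indicator of $\{j\le k\}$ has bounded variation, so the square of its $\|\cdot\|_*$ norm is $O(\log n)$. By Lemma 3(b) and (17), $\mathrm{Var}(u^{(k)}\cdot Z)\lesssim n^{c+1/2}\log n$. Since $c<1/2$, a Gaussian union bound gives $\max_k|u^{(k)}\cdot Z|=o_p(n^{1/2})$.

By (19), $Y-W\approx Z-C\Delta$, and $\max_k|u^{(k)}\cdot C\Delta|\lesssim n^{1/2}\|C\Delta\|=o(n^{1/2})$. Hence (21) is $o_p(n^{1/2})$ uniformly in $k$. By (14), $N^{-1}\sum_jI_j/f_j\to1$ in probability, and (c) follows. □

PROOF OF COROLLARY 1. Part (a) follows from Theorem 1(a) and (b), because invariant rules are unaffected by $\zeta$.

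Denote the three minimax risks in (b) by $R_{\mathcal P}$, $R_G$ and $R_W$. Clearly $R_G\le R_{\mathcal P}$. The construction is equivariant, so part (a) gives $R_{\mathcal P}\le R_W+o(1)$.

The proof of Theorem 1 also applies when the input is $I=fE$. In that case the conclusions of Lemma 5 hold with Gaussian innovations and $\nu=e=0$. Part (b) of the theorem then gives $R_W\le R_G+o(1)$. □

PROOF OF THEOREM 2. Take Gaussian innovations and $\mu=d=0$. Compare standard white noise with the process given by

$$\psi(\lambda)=be^{ik\lambda},\qquad k=n+N,\qquad b=M(1+k)^{-1/2}.$$

Both belong to $\mathcal P$. The second filter is supported on multiples of $k\ge T$, so $X_1,\dots,X_T$ are independent under it. With a suitable $\sigma$, the two records have exactly the same law. Any transformation of them then has the same law in both cases.

The two target laws, however, stay apart. For the second process, $h_j=\exp(2b\cos(N\lambda_j))$. We have $\sum_j\cos(N\lambda_j)=-1/2$ and $\sum_j\cos^2(N\lambda_j)=N/2-1/4$. So the statistic

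$$N^{1/2}\sum_j\cos(N\lambda_j)h_jE_j\Big/\sum_jh_jE_j$$

converges in law to $\mathcal N(0,1/2)$ in the first case and to $\mathcal N(M/\sqrt3,1/2)$ in the second. No single law can approximate both targets. □

PROOF OF THEOREM 3. The vector $U$ is a scale invariant function of $I^*$. By Theorem 1(a), we may replace $I^*$ by $fE$.

Let $\mathbb Q$ be the law of $E$, and put $t=N^{1/2}(\vartheta^*-\vartheta_0)$. Write $l=l^\perp+\beta'\phi$. For a function $v$, define

$$V(v)=N^{-1/2}\sum_jv_j(U_j-1),\qquad|v|_2^2=\pi^{-1}\int_0^\pi v^2\,d\lambda.$$

Let $\mathsf n_\Sigma$ be the density of $\mathcal N(0,\Sigma^{-1})$.

Change variables from $(I^*,t)$ to $(U,t)$. On the set where the construction is defined, the density of $(U,t)$ with respect to $\mathbb Q\otimes dt$ is

$$p_N(U,t)=\mathcal L_t(U)\,\mathsf n_{\Sigma_{\hat\theta}}\big(t-N^{1/2}(\hat\vartheta-\vartheta_0)\big).$$

Here $\vartheta_t=\vartheta_0+N^{-1/2}t$, the estimator is evaluated at $f_{\vartheta_t}U$, and $\mathcal L_t$ is the likelihood ratio of $(f/f_{\vartheta_t})E$ with respect to $\mathbb Q$.

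Fix $t$ and let $U$ have law $\mathbb Q$. By A3, a Taylor expansion of the exponential likelihood gives

$$\log\mathcal L_t=V(l-t'\phi)-\tfrac12|l-t'\phi|_2^2+o_p(1).$$

The same expansion shows that the law of $f_{\vartheta_t}U$ is contiguous to that of $f_{\vartheta_0}E$. So A4 gives

$$N^{1/2}(\hat\vartheta-\vartheta_0)=t+\Sigma^{-1}V(\phi)+o_p(1).$$

Let $\mathcal L^\perp$ be the likelihood ratio of $\exp(N^{-1/2}l^\perp)E$ with respect to $\mathbb Q$. Using the orthogonality of $l^\perp$ and $\phi$ and completing the square, we obtain $p_N(U,t)=\bar p_N(U,t)+o_p(1)$, where

$$\bar p_N(U,t)=\mathcal L^\perp(U)\,\mathsf n_\Sigma\big(t-\beta+\Sigma^{-1}V(\phi)\big).$$

The function $\bar p_N$ is a probability density. Under it, $U$ has the law asserted in the theorem and $t$ is tight. Also, $\bar p_N(\cdot,t)$ is bounded in $L^2(\mathbb Q)$, uniformly in $t$ and in large $N$. Uniform integrability gives $\int(\bar p_N-p_N)_+\,d\mathbb Q\to0$ for each $t$. Bounded convergence on compact sets of $t$, together with tightness, then gives

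$$\iint(\bar p_N-p_N)_+\,d\mathbb Q\,dt\to0.$$

So the two joint laws of $(U,t)$ are close in total variation, and hence so are the laws of $U$. □

## REFERENCES

[1] Barbour, A. D. (1986). Asymptotic expansions based on smooth functions in the central limit theorem. *Probab. Theory Related Fields* **72** 289–303.

[2] Chen, W. W. and Deo, R. S. (2004). A generalized portmanteau goodness-of-fit test for time series models. *Econometric Theory* **20** 382–416.

[3] Choudhuri, N., Ghosal, S. and Roy, A. (2004). Contiguity of the Whittle measure for a Gaussian time series. *Biometrika* **91** 211–218.

[4] Dahlhaus, R. and Janas, D. (1996). A frequency domain bootstrap for ratio statistics in time series analysis. *Ann. Statist.* **24** 1934–1963.

[5] Davis, R. A. and Mikosch, T. (1999). The maximum of the periodogram of a non-Gaussian sequence. *Ann. Probab.* **27** 522–536.

[6] Delgado, M. A., Hidalgo, J. and Velasco, C. (2005). Distribution free goodness-of-fit tests for linear processes. *Ann. Statist.* **33** 2568–2609.

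[7] Delgado, M. A. and Velasco, C. (2011). An asymptotically pivotal transform of the residuals sample autocorrelations with application to model checking. *J. Amer. Statist. Assoc.* **106** 946–958.

[8] Durbin, J. (1961). Some methods of constructing exact tests. *Biometrika* **48** 41–55.

[9] Faÿ, G. and Soulier, P. (2001). The periodogram of an i.i.d. sequence. *Stochastic Process. Appl.* **92** 315–343.

[10] Golubev, G. K., Nussbaum, M. and Zhou, H. H. (2010). Asymptotic equivalence of spectral density estimation and Gaussian white noise. *Ann. Statist.* **38** 181–214.

[11] Grama, I. G. and Neumann, M. H. (2006). Asymptotic equivalence of nonparametric autoregression and nonparametric regression. *Ann. Statist.* **34** 1701–1732.

[12] Hurvich, C. M. and Beltrao, K. I. (1993). Asymptotics for the low-frequency ordinates of the periodogram of a long-memory time series. *J. Time Ser. Anal.* **14** 455–472.

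[13] Khorunzhy, A. M., Khoruzhenko, B. A. and Pastur, L. A. (1996). Asymptotic properties of large random matrices with independent entries. *J. Math. Phys.* **37** 5033–5060.

[14] Le Cam, L. (1986). *Asymptotic Methods in Statistical Decision Theory*. Springer, New York.

[15] Lee, Y. T., Shen, R. and Tian, K. (2021). Structured logconcave sampling with a restricted Gaussian oracle. In *Proceedings of the 34th Conference on Learning Theory*.

[16] Liese, F. and Liu, B. (2011). Randomized goodness of fit tests. *Kybernetika* **47** 814–839.

[17] Robinson, P. M. (1995). Log-periodogram regression of time series with long range dependence. *Ann. Statist.* **23** 1048–1072.

[18] Tang, Y., Kirch, C., Lee, J. E. and Meyer, R. (2021). Posterior consistency for the spectral density of non-Gaussian stationary time series. arXiv:2103.01357.

[19] Velasco, C. (2000). Non-Gaussian log-periodogram regression. *Econometric Theory* **16** 44–79.

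[20] Zhang, Y. and Shao, X. (2026). Hypothesis testing for a functional parameter via self-normalization. arXiv:2606.00887.
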